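\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}

\title{The full automorphism groups of Hamiltonian cycle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine all finite groups that are the full automorphism group of a Hamiltonian cycle system. Each of them already occurs for a system of even order. They form three explicit families, together with the symmetric group $S_4$, which occurs only on eight vertices.
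\end{abstract}

\section{Introduction}

A \emph{Hamiltonian cycle system} of order $v$, or HCS$(v)$, is a partition into Hamiltonian cycles of the edges of $K_v$ when $v$ is odd, and of the edges of $K_v-I$, with $I$ a $1$-factor, when $v$ is even. The permutations of the vertices that preserve a system $\HH$ form its \emph{full automorphism group} $\Aut(\HH)$.

Most work on the symmetries of these systems concerns one action at a time. Cyclic systems are treated in \cite{BD,JM}, dihedral ones in \cite{BM}, doubly transitive ones in \cite{BBM}, symmetric ones in \cite{AKN,BS} and $1$-rotational ones in \cite{BRT}. The full automorphism groups of the $2$-pyramidal systems are found in \cite{BBRT}. Recently, Chee, Gao and Nguyen \cite{CGN} counted asymptotically the systems whose group is cyclic of prime order or of order $4$.

Every finite group is the full automorphism group of a Steiner triple system \cite{Me}. Hamiltonian cycle systems are much more rigid, and we consider the following problem:
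\begin{quote}
\emph{Which finite groups are the full automorphism group of a Hamiltonian cycle system?}
\end{quote}
Buratti, Lovegrove and Traetta \cite{BLT} studied it for odd $v$. They proved that such a group has at most one involution or is $\mathrm{AGL}(1,p)$ with $p$ prime, and they established the converse for solvable groups. The non-solvable case for odd $v$ can now be obtained by combining their closing remark with Anderson's lifting of terraces \cite{A} and the sequenceability of large non-abelian groups \cite{MP}. We shall not need this.

For even $v$, to our knowledge, no classification has been proposed. The argument of \cite{BLT} rests on the fact that an involution fixes every cycle and is determined by its fixed vertex. For even $v$ an involution usually fixes no vertex and need fix only about half of the cycles, so that many involutions can coexist. We solve the problem for even $v$, and with it the problem stated above. Throughout, the four-group counts as dihedral.

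\begin{thm}\label{main}
A finite group $G$ is the full automorphism group of a Hamiltonian cycle system if and only if one of the following holds:
\begin{itemize}
\item[\rm(a)] $G$ has at most one involution;
\item[\rm(b)] $G$ has exactly three involutions, and a subgroup of index $2$ that does not contain all of them;
\item[\rm(c)] every Sylow subgroup of $G$ is cyclic or dihedral, and the subgroup $J$ generated by the involutions of $G$ either is dihedral, or has order divisible by $8$ and a dihedral subgroup of index $2$;
\item[\rm(d)] $G\cong S_4$.
\end{itemize}
Each group in {\rm(a)--(c)} occurs for infinitely many even orders $v$, while $S_4$ occurs only for $v=8$.
\end{thm}

For instance, $A_4$, $\Z_4\times\Z_2$, $\mathrm{SL}(2,5)\times\Z_2$ and all dihedral groups occur. The groups $\Z_2^3$, $\Z_4\times\Z_4$, $S_3\times S_3$ and the non-abelian simple groups do not.

Section \ref{base} gives a method for producing base cycles for an arbitrary group, and for removing unwanted automorphisms. We choose one edge from each orbit so as to obtain a regular graph, and decompose this graph by a theorem of K\"uhn and Osthus \cite{KO}. A strategy of this kind is used in \cite{CGN} for cyclic groups of odd prime order and of order $4$. In Section \ref{exist} we realize the groups in the list, and in Section \ref{nec} we exclude all the others by a weighted count of the cycles reflected by involutions. Standard facts on coprime action and Frobenius groups can be found in \cite{Gor}.

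\section{A construction of base cycles}\label{base}

Let $\HH$ be an HCS$(v)$ with $v$ even. We call the edges of $I$ \emph{pairs}; they are permuted by $\Aut(\HH)$. An automorphism fixing two vertices that do not form a pair fixes the cycle through the edge joining them, and so is the identity. Hence
\begin{equation}\label{fix}
\text{a non-trivial automorphism fixes no vertex, or exactly the vertices of one pair.}
\end{equation}

In this section and the next, $G$ is a fixed finite group, and implied constants may depend on it. We shall often use the following consequence of double counting. Suppose that a cycle $C$ is invariant under $D\le G$ and contains exactly $|\mathcal O|/|G:D|$ edges of a $G$-orbit of edges $\mathcal O$. Then the translates $gC$, with $g$ in a left transversal of $D$, cover each edge of $\mathcal O$ exactly once.

A digraph on $N$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for each vertex set $X$ with $\tau N\le |X|\le(1-\tau)N$, at least $|X|+\nu N$ vertices have at least $\nu N$ in-neighbours in $X$. Opposite arcs are allowed. The two assertions below are due to K\"uhn, Osthus and Treglown \cite{KOT} and to K\"uhn and Osthus \cite[Theorem 1.2]{KO}, respectively.

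\begin{thm}\label{KOthm}
For every $\alpha>0$ there is $\tau>0$ such that, for every $\nu>0$ and all large $N$, a robust $(\nu,\tau)$-outexpander on $N$ vertices with all in- and out-degrees at least $\alpha N$ has a directed Hamiltonian cycle. If it is regular, then its arcs can be partitioned into directed Hamiltonian cycles.
\end{thm}

A \emph{switch} of two edge-disjoint Hamiltonian cycles $C_1,C_2$ consists of five vertices $x,y_1,\dots,y_4$ such that $C_1$ contains the paths $y_1xy_2$ and $y_3y_4$, and $C_2$ contains $y_1y_2$ and $y_3xy_4$. We call $x$ its \emph{centre}. Exchanging these three edges of $C_1$ with these three edges of $C_2$ gives two Hamiltonian cycles with the same union. Vertex-disjoint switches can be performed independently.

We need a multigraph version of Theorem \ref{KOthm} that supplies many switches. For a general multigraph version, without switches, see \cite{Pf}.

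\begin{lem}\label{ham}
Let $\alpha>0$ and let $N$ be large. Let $\Gamma$ be a loopless multigraph on $N$ vertices, regular of even degree at least $\alpha N$, with all multiplicities at most $2$. Suppose that, apart from at most two exceptional vertices, any two vertices have at least $\alpha N$ common neighbours. Then $\Gamma$ has a decomposition into Hamiltonian cycles, two of which have $\lfloor\sqrt N\rfloor$ vertex-disjoint switches avoiding the exceptional vertices.
\end{lem}

\begin{proof}
Take $\tau\le 1/2$ as in Theorem \ref{KOthm} for $\alpha/3$, and set $\nu=\alpha\tau/100$. Let $e(X,Y)$ count the adjacent ordered pairs in $X\times Y$, with multiplicity. Consider vertex sets $X,Y$ with
\begin{equation}\label{XY}
\tau N/2\le|X|\le(1-\tau/2)N,\qquad |Y|\le|X|+2\nu N .
\end{equation}
Since $\Gamma$ is regular of degree at most $2N$, we have $e(X^c,Y)\le e(X,Y^c)+4\nu N^2$. There are at least $\alpha\tau N^3/4$ triples $(x,w,x')$ with $x\in X$, $x'\notin X$ and $w$ adjacent to both. At most $Ne(X,Y^c)$ of them have $w\notin Y$, and at most $Ne(X^c,Y)$ have $w\in Y$. Therefore
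\begin{equation}\label{exp}
e(X,Y^c)\ge 10\nu N^2 .
\end{equation}
Any digraph on $N-o(N)$ of the vertices that has at least $2\nu N^2$ arcs from $X$ to $Y^c$ whenever \eqref{XY} holds is a robust $(\nu,\tau)$-outexpander. Indeed, it suffices to take for $Y$ the set of vertices with many in-neighbours in $X$.

Using common neighbours, choose greedily $\lfloor\sqrt N\rfloor$ disjoint quintuples of non-exceptional vertices, each carrying two triangles $xy_1y_2$ and $xy_3y_4$. Join all the paths $y_1xy_2$ and $y_3y_4$, through new common neighbours, into one path $\Pi$ with $O(\sqrt N)$ vertices. Form the digraph with both arcs between any two adjacent vertices. In it, replace $\Pi$ by one vertex having the in-neighbours of the first vertex of $\Pi$ and the out-neighbours of the last. By \eqref{exp} and Theorem \ref{KOthm}, this digraph is Hamiltonian. Hence $\Pi$ extends to a Hamiltonian cycle $C_1$ of $\Gamma$, which uses no other edge of the chosen triangles. In the same way, $\Gamma-C_1$ has a Hamiltonian cycle $C_2$ containing all the paths $y_1y_2$ and $y_3xy_4$.

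We now orient $\Gamma-C_1-C_2$. Each double edge becomes two opposite arcs. The simple edges form a graph with even degrees, from which we remove $4$-cycles until none is left. The remainder has $O(N^{3/2})$ edges, and we give it an Eulerian orientation. Each removed $4$-cycle receives one of its two cyclic orientations, independently at random. The resulting digraph is regular. By \eqref{exp}, the expected number of arcs from $X$ to $Y^c$ is at least $(5\nu-o(1))N^2$. By Hoeffding's inequality, this number is below $2\nu N^2$ with probability $e^{-\Omega(N^2)}$. There are at most $4^N$ choices of $X,Y$, so some orientation is a robust $(\nu,\tau)$-outexpander. Theorem \ref{KOthm} completes the decomposition.
\end{proof}

Let $M$ be a set of size $m$, and let $G$ act on $V=G\times M$ by left multiplication on the first coordinate. The orbits $G\times\{i\}$ are the \emph{fibres}. An edge $\{(g,i),(gs,i)\}$, with $s$ an involution, is \emph{short of type $s$}. The short edges of a given type in a given fibre form one orbit, of length $|G|/2$. All other edges lie in orbits of length $|G|$.

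Let $G^2$ be the subgroup generated by the squares, and write the elementary abelian $2$-group $G/G^2$ additively. Denote by $\ol x$ the image in $G/G^2$ of an element $x$ of $G$, or of the first coordinate of a vertex $x$. For a $G$-invariant graph $\Lambda$ on $V$ without short edges, put
\[
\sigma(\Lambda)=\sum(\ol x+\ol y),
\]
where $xy$ runs over representatives of the edge-orbits of $\Lambda$. The choice of representatives does not affect the sum.

\begin{lem}\label{trans}
For every $\alpha>0$ there is $\beta>0$ such that the following holds for large $m$. Let $\Lambda$ be a $G$-invariant graph on $V$ without short edges, in which any two vertices have at least $\alpha m$ common neighbours. Let $f:V\to\Z$ satisfy, for all $x\in V$,
\[
\sum_{g\in G}f(gx)=\deg_\Lambda(x),\qquad \Bigl|f(x)-\frac{\deg_\Lambda(x)}{|G|}\Bigr|\le2,
\]
and suppose that
\begin{equation}\label{parity}
\sum_{x\in V}f(x)\,\ol x=\sigma(\Lambda).
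\end{equation}
Then there is a graph $\Gamma$, consisting of one edge from each edge-orbit of $\Lambda$, in which every $x$ has degree $f(x)$ and any two vertices have at least $\beta m$ common neighbours.
\end{lem}

\begin{proof}
Start by choosing the representatives uniformly and independently. For distinct $x,x'\in V$ and $h\in G$, call $w$ a \emph{link} for $(x,x',h)$ if both $xw$ and $h(x'w)$ are chosen. A common neighbour of $x,x'$ in $\Lambda$ lying outside their fibres is a link with probability $|G|^{-2}$, and these events are independent for vertices $w$ in different fibres. By Chernoff's inequality we can therefore fix a choice $\Gamma$ such that every triple has links in at least $2\beta m$ fibres, for some constant $\beta>0$, and such that $e=f-\deg_\Gamma$ satisfies $|e|\le m^{2/3}$.

Write $\delta_h(x)=\mathbf 1_{hx}-\mathbf 1_x$. Given a link $w$, replace $xw$ by $h(xw)$ and $h(x'w)$ by $x'w$. This adds $\delta_h(x)-\delta_h(x')$ to the degree function. We call this operation, and also the function it adds, a \emph{transfer}.

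The function $e$ has sum zero on every fibre. So it is a sum of terms $\delta_h(x)$, with $O(m^{2/3})$ terms in each fibre. Apply the identity
\[
\delta_g(x)+\delta_h(y)=\bigl(\delta_g(x)-\delta_g(hy)\bigr)+\delta_{gh}(y)
\]
to these terms in succession. This expresses $e$ as a sum of transfers and a single term $\delta_g(x)$, with each fibre involved in $O(m^{2/3})$ transfers.

The map $\phi\mapsto\sum_x\phi(x)\ol x$ vanishes on transfers, and by \eqref{parity} it vanishes on $e$. Hence $\ol g=0$, and $g$ is a product of $O(1)$ squares. Thus $\delta_g(x)$ is a sum of $O(1)$ terms $\delta_{h^2}(y)=\delta_h(y)+\delta_h(hy)$. Each of these is obtained by replacing some edge $uu'$ by $h(uu')$, which adds $\delta_h(u)+\delta_h(u')$, and then making at most two transfers.

It remains to perform these $O(m^{5/3})$ operations. For each transfer we use a link whose two edges have not yet been changed, in a fibre that has supplied fewer than $m^{3/4}$ links so far. This is always possible: each fibre meets $O(m^{3/4})$ changed edges, and only $O(m^{11/12})$ fibres ever reach the limit. At the end the degrees are given by $f$, and $o(m)$ edges have changed at each vertex. Of the links for $(x,x',1)$, at least $\beta m$ are therefore still common neighbours of $x$ and $x'$.
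\end{proof}

The last lemma shows that switches allow us to pass from an automorphism group to the full automorphism group.

\begin{lem}\label{rigid}
Let $v$ be even and large, let $\kappa\ge v^{1/3}$, and let $S\le G$ have order at most $2$. Suppose that $G$ acts faithfully on $v$ points, and that for each $A\subseteq\{1,\dots,\kappa\}$ we have a $G$-invariant HCS$(v)$
\[
\HH_A=\FF\cup\{gC_1(A),\,gC_2(A)\mid g\in G\},
\]
where $\FF$ does not depend on $A$. Suppose also that there are distinct $S$-orbits $X_1,\dots,X_\kappa$ such that, for $a=1,2$ and all $A,A'$, the set of vertices of degree $4$ in the symmetric difference $C_a(A)\triangle C_a(A')$ is $\bigcup_{k\in A\triangle A'}X_k$. Then $\Aut(\HH_A)=G$ for some $A$.
\end{lem}

\begin{proof}
As $|\FF|>2|G|$, an automorphism of any $\HH_A$ maps some cycle of $\FF$ to a cycle of $\FF$. At most $2v^3$ permutations do this. Fix one of them, $\varphi\notin G$; we count the sets $A$ with $\varphi\in\Aut(\HH_A)$.

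Since $C_1(A)$ determines $A$, at most $v$ sets $A$ satisfy $\varphi C_1(A)\in\FF$. For the others, $\varphi C_1(A)=gC_a(A)$ for some $g$ and $a$. Fix $g,a$ and put $\psi=g^{-1}\varphi$. If $A$ and $A'$ are two sets belonging to this choice, then $\psi$ preserves $\bigcup_{k\in A\triangle A'}X_k$.

By \eqref{fix}, each $s\psi$ with $s\in S$ fixes at most two vertices, so $\psi$ preserves at most four of the sets $X_k$. The minimal non-empty $\psi$-invariant unions of these sets are disjoint, and all but four of them involve at least two indices. There are thus at most $2^{\kappa/2+2}$ possibilities for $A\triangle A'$. Altogether, the number of sets $A$ with $\Aut(\HH_A)\ne G$ is at most
\[
2v^3\bigl(v+2|G|\,2^{\kappa/2+2}\bigr)<2^\kappa .\qedhere
\]
\end{proof}

In our applications, $C_1(A)$ and $C_2(A)$ come from the two cycles of Lemma \ref{ham} by performing the switches indexed by $A$, and the sets $X_k$ come from their centres.

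\section{Systems with a prescribed group}\label{exist}

We treat the four cases of Theorem \ref{main} in turn, keeping the notation $V=G\times M$ and $m=|M|$.

\begin{thm}\label{thA}
If $G$ has at most one involution, then $G$ is the full automorphism group of an HCS$(m|G|+2)$ for every large even $m$.
\end{thm}

\begin{proof}
Add to $V$ two vertices $\infty,\infty'$ fixed by $G$, and make them a pair. If $G$ has an involution, the other pairs are the short edges. Otherwise, match up the fibres, and take as pairs one edge-orbit between any two matched fibres. The graph $\Lambda$ of non-pairs on $V$ has degree $m|G|-2$ and no short edges.

Choose vertices $u_i,u_i'$ in each fibre $i$, and let $f=m-\sum_i(\mathbf 1_{u_i}+\mathbf 1_{u_i'})$. A suitable choice of one $u_i$ ensures \eqref{parity}. Take $\Gamma$ from Lemma \ref{trans} and add the edges $\infty u_i$ and $\infty'u_i'$. We obtain an $m$-regular graph that contains exactly one edge from each edge-orbit of $K_v-I$, and all these orbits have length $|G|$. By Lemma \ref{ham} it decomposes into Hamiltonian cycles, whose translates form an HCS. Lemma \ref{rigid}, with $S=1$, finishes the proof.
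\end{proof}

In the next construction every cycle is reflected by an involution. We shall see in Lemma \ref{pair} that this cannot be avoided for the action we use.

\begin{thm}\label{thB}
If $G$ satisfies {\rm(b)}, then $G$ is the full automorphism group of an HCS$(m|G|+2)$ for every large even $m$.
\end{thm}

\begin{proof}
Let $B$ be the given subgroup of index $2$. The number of involutions in $B$ is zero or odd, so we can name the involutions of $G$ as $s_0,s_1,s_2$ with $s_1,s_2\notin B$. Add to $V$ two vertices $\infty,\infty'$, on which $G$ acts with kernel $B$. The pairs are $\infty\infty'$ and the short edges of type $s_0$.

We first split the non-short edges on $V$ into two $G$-invariant graphs $\Lambda_1,\Lambda_2$, both regular of degree $m|G|/2-2$. Between two fibres there are $|G|$ orbits, each a perfect matching; give a random half of them to $\Lambda_1$ and the rest to $\Lambda_2$. Inside a fibre there are $(|G|-4)/2$ non-short orbits, each of degree $2$. If this number is even, share them equally. If it is odd, give $\Lambda_1$ one more than $\Lambda_2$; then match up the fibres, and between any two matched fibres move one orbit from $\Lambda_1$ to $\Lambda_2$. Since $|G|\ge4$, Chernoff's inequality lets us assume that in each $\Lambda_a$ any two vertices have $\Omega(m)$ common neighbours.

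The edges from $\{\infty,\infty'\}$ to the fibre $i$ form two orbits $\mathcal O_{i,1},\mathcal O_{i,2}$, each of length $|G|$.

Fix $a\in\{1,2\}$ and put $S=\gen{s_a}$. Choose a vertex $u_i$ in each fibre so that
\[
f=m/2-\sum_i\bigl(\mathbf 1_{(1,i)}+\mathbf 1_{u_i}\bigr)
\]
satisfies \eqref{parity} for $\Lambda_a$. Take $\Gamma$ from Lemma \ref{trans}, and add to it, for each $i$, the edge of $\mathcal O_{i,a}$ at $u_i$. Now identify each vertex with its image under $s_a$, and join a new vertex $\omega$ to the classes of all the vertices $(1,i)$. The result is an $m$-regular loopless multigraph with multiplicities at most $2$. Lemma \ref{ham} applies to it, with $\omega$ and the class of $\infty$ as exceptional vertices.

Deleting $\omega$ from a cycle of the decomposition leaves a path between the classes of two vertices $(1,i)$ and $(1,j)$. As $s_a$ fixes no vertex, the $S$-translates of the edges of this path form two disjoint paths covering all vertices. The short edges $\{(1,i),(s_a,i)\}$ and $\{(1,j),(s_a,j)\}$ join them into an $S$-invariant Hamiltonian cycle. The translates of the $m/2$ cycles so obtained partition the union of $\Lambda_a$, the orbits $\mathcal O_{i,a}$ and the short edges of type $s_a$.

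Taking $a=1$ and $a=2$ together gives an HCS. Apply Lemma \ref{rigid} with $S=\gen{s_1}$, using the switches obtained for $a=1$.
\end{proof}

For the groups in (c) we use a semiregular action. The short edges will be covered by cycles with large dihedral stabilizers, which we choose by means of the next lemma. Here $o(g)$ denotes the order of $g$.

\begin{lem}\label{pairing}
Let $G$ satisfy {\rm(c)}, and let $P$ be a Sylow $2$-subgroup. The involutions of $G$, except for one involution $s_0$, can be partitioned into couples $\{s_a,s_a'\}$ such that
\[
W=\sum_a\frac1{o(s_as_a')}<1 .
\]
Moreover, if $P$ is dihedral, then the number of couples generating a subgroup of odd index is odd when $|P|=4$. When $|P|\ge8$, this number is even and positive, and $s_0$ is central in $J$.
\end{lem}

\begin{proof}
Note that a dihedral $P$ lies in $J$. Suppose first that $8\nmid|J|$, so that $J$ is dihedral of order $2k$, with a reflection $s$ and a rotation $\rho$ of order $k$. If $k$ is odd, then $P$ is cyclic, and we take $s_0=s$. If $k\equiv2\pmod4$, then $P$ is a four-group, and we take $s_0=\rho^{k/2}$. In both cases use the couples $\{s\rho^{2a-1},s\rho^{2a}\}$ for $1\le a\le\lfloor k/2\rfloor$. Each generates $J$, and $W\le1/2$.

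Now let $8$ divide $|J|$. Then $J$ has a dihedral subgroup $E$ of index $2$, and $P$ is dihedral of order $2h\ge8$. We have $J=RP$, where $R$ is the odd part of the rotation group of $E$. Choose involutions $t_1,t_2$ generating $P$ such that, with $\rho=t_1t_2$, we have $P\cap E=\gen{t_1,\rho^2}$. Since $R$ is cyclic, $\rho^2\in P'$ centralizes it, and so $t_1$ inverts it. Write $R=R_2\times R_3$, where $t_2$ centralizes $R_2$ and inverts $R_3$.

Put $c=|R_2|$, and let $\theta$ and $\lambda$ generate the cyclic groups $R\gen{\rho^2}$ and $R_3\gen\rho$. The group $U=R_3\gen{\rho^2}=\gen{\theta^c}$ has even order and has index $2$ in $\gen\lambda$. The involutions of $J$ are the central element $s_0=\rho^{h/2}$ and the elements of $t_1\gen\theta$ and of $t_2U=t_1U\lambda$.

Take the $|U|$ couples $\{t_1u,t_1u\lambda\}$ with $u\in U$. Each generates $R_3P$, which has odd index, and together they contribute $1/2$ to $W$. The remaining involutions $t_1\theta^j$, with $c\nmid j$, fall into runs of even length $c-1$, and we couple consecutive ones. These couples generate $E$, which has even index, and contribute $(c-1)/(2c)$. Hence $W=1-1/(2c)$.
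\end{proof}

\begin{thm}\label{thC}
If $G$ satisfies {\rm(c)}, then there is an odd integer $\ell$ such that $G$ is the full automorphism group of an HCS$(\ell p|G|)$ for every large prime $p$.
\end{thm}

\begin{proof}
Use the notation of Lemma \ref{pairing}, numbering the couples from $1$, and put $\varepsilon=(1-W)/4$. Let $\ell$ be odd and large in terms of $G$. Take $M=\Z_\ell\times\Z_p$ and $v=2n=\ell p|G|$.

Suppose that two distinct involutions $s,s'$ generate $D$, and that a path from $x$ to $y$ meets every $D$-orbit on $V$ exactly once. Then the $D$-translates of this path and of the edges $\{x,sx\}$ and $\{y,s'y\}$ form a Hamiltonian cycle. We shall cover the short edges by cycles of this form, correct two congruences, and apply Section \ref{base} to what is left.

\medskip\noindent\emph{Step 1: the ends of the paths.}
For each couple $a$, each $l\in\Z_\ell$ and each $i\in\{0,\dots,p-1\}$, we shall construct a path with $(s,s')=(s_a,s_a')$, from $(1,l,i)$ to $(1,l+e,-i)$. Here $e$ is defined by
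\[
1\le e\le(\ell-1)/2,\qquad e\equiv a+i \pmod{(\ell-1)/2}.
\]
For each $a$, every fibre contains the first vertex of exactly one path and the last vertex of exactly one path. So every orbit of short edges of type other than $s_0$ is used once. The short edges of type $s_0$ form $I$.

We distinguish one of these paths, choosing it with $|G:D|$ odd if $P$ is dihedral. If $|P|\ge8$ and $P$ is dihedral, we exchange the roles of $s_a$ and $s_0$ in the fibre of its first vertex. Thus $I$ uses the type $s_a$ in that fibre, and the path has $s=s_0$ and $|D|=4$. Let $Q$ be the sum of the indices $|G:D|$ over all paths. By Lemma \ref{pairing}, and because $\ell p$ is odd, $Q$ is odd whenever $P$ is dihedral. In all cases, the involution $s$ of the distinguished path centralizes a Sylow $2$-subgroup.

The indices of the cyclic subgroups of $G$ have greatest common divisor $1$ if $P$ is cyclic, and $2$ if $P$ is dihedral. In the second case $n-1-Q$ is even. So there are elements $g_1,\dots,g_b$, with $b\le|G|$, and an integer $r$ such that
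\begin{equation}\label{count}
n-1=Q+\sum_{j}|G:\gen{g_j}|+r|G| .
\end{equation}
Let $\Lambda_0$ consist of all non-short edges on $V$. A Sylow $2$-subgroup maps onto $G/G^2$, so there is an element $\gamma$, commuting with the involution $s$ of the distinguished path, such that
\begin{equation}\label{gamma}
\ol\gamma=\sigma(\Lambda_0)+\sum_j\ol{g_j}.
\end{equation}
We let the distinguished path start at $(\gamma,l,i)$ instead of $(1,l,i)$. The short edge attached to its first vertex still has type $s$.

\medskip\noindent\emph{Step 2: projections of the paths.}
Call the sets $G\times\{l\}\subseteq G\times\Z_\ell$ \emph{blocks}. Consider one of our paths, and put $q=|G:D|$. Order the blocks at random, starting with $l$ and ending with $l+e$. In each block choose an ordered transversal of the $q$ orbits of $D$. In the two end blocks it must begin, respectively end, with the projection of the prescribed vertex; in the other blocks it is uniformly random. All these choices are independent.

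Run through the blocks $q$ times in the chosen order, visiting in round $j$ the $j$th element of each transversal. Finally, return to the starting point by a \emph{closing step}. This gives a closed walk that meets each $D$-orbit on $G\times\Z_\ell$ once.

A step from $(g,k)$ to $(h,k')$ has \emph{kind} $(k,k',g^{-1}h)$, which we identify with the kind of the reverse step. Fix a kind, with blocks $k,k'$. If these are not the two end blocks of a walk, then the expected number of its steps between them is at most $2q/(\ell-2)$, and for each such step $g^{-1}h$ is uniform in $G$. Since $\sum_a 2|G:\gen{s_a,s_a'}|=W|G|$, these walks contribute in expectation at most $Wp\ell/(\ell-2)+O(1)$ steps of our kind. For each $a$, at most $2p/(\ell-1)+1$ walks have end blocks $k,k'$, and each of them contributes at most $|G|$ steps.

As $\ell$ is large, the expected total is at most $(1-3\varepsilon)p$. By Hoeffding's inequality, we can fix the walks so that no kind occurs more than $(1-2\varepsilon)p$ times.

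For each $g_j$, choose one more walk that runs round the blocks, meets each $\gen{g_j}$-orbit once, and then steps to the image of its starting point under $g_j$. These walks add $O(1)$ steps, none of which is counted as a closing step.

\medskip\noindent\emph{Step 3: lifting the walks.}
We give each step a label $d\in\Z_p$, which changes sign when the step is reversed. A step from $(g,k)$ to $(h,k')$ with label $d$ represents the $p$ edges
\[
\{(g,k,j),(h,k',j+d)\},\qquad j\in\Z_p .
\]
If no two steps agree in both kind and label, then all the represented edges lie in different $G$-orbits, and none is short.

The closing step belonging to $(a,l,i)$ receives the label $2i$. No two closing steps agree in kind and label, because the two blocks determine $l$ and $e$, the label determines $i$, and $e,i$ determine $a$.

Next choose a set $\Delta=-\Delta\subseteq\Z_p$ with
\[
|\Delta|\le\varepsilon p,\qquad |\Delta\cap(\Delta+d)|\ge\varepsilon^2p/10\quad\text{for all } d\in\Z_p .
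\]
Including each set $\{d,-d\}$ with probability $\varepsilon/2$ gives such a set with high probability. Label the remaining steps one by one with elements outside $\Delta$, so that no kind repeats a label and the labels of each walk have non-zero sum. At most $(1-\varepsilon)p+O(1)$ labels are forbidden at any time, so this is possible.

Each closed walk now lifts to a single cycle, which meets each $D$-orbit on $V$ once and contains the edge joining the prescribed ends. Deleting this edge gives the required path, and hence a $D$-invariant Hamiltonian cycle. For the walk belonging to $g_j$, let $d\neq0$ be the sum of the labels. Then $(g_j,d)$ generates $\gen{g_j}\times\Z_p$, so the $\gen{g_j}$-translates of the represented edges form a Hamiltonian cycle. The $G$-translates of all these cycles give $Q+\sum_j|G:\gen{g_j}|$ edge-disjoint Hamiltonian cycles, which cover every short edge outside $I$.

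\medskip\noindent\emph{Step 4: the remaining edges.}
Let $\Lambda$ consist of the edges of $K_v-I$ not yet covered. It is $G$-invariant, has no short edges, and by \eqref{count} is regular of degree $2r|G|$. The sum of $\ol x+\ol y$ over the edges of a path depends only on its ends. It is $\ol\gamma$ for the distinguished path and $0$ for the others. The cycle belonging to $g_j$ uses orbits with sum $p\,\ol{g_j}=\ol{g_j}$. Hence $\sigma(\Lambda)=0$ by \eqref{gamma}.

Given two vertices $(g,k,i)$ and $(g',k',i')$, choose $k''\ne k,k'$ and $h\ne g,g'$. At least $\varepsilon^2p/10$ vertices $(h,k'',j)$ satisfy $j-i,\,j-i'\in\Delta$. Only closing steps have labels in $\Delta$, and all but at most one of them join elements with equal first coordinates. So all but at most two of these vertices are common neighbours in $\Lambda$.

Lemma \ref{trans} now applies with $f=2r$, and Lemma \ref{ham} decomposes the resulting graph into $r$ Hamiltonian cycles. Their translates complete the system, and Lemma \ref{rigid}, with $S=1$, finishes the proof.
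\end{proof}

\begin{ex}\label{cube}
Let $S_4$ act on the vertices of a cube as its rotation group, and let $I$ consist of the four long diagonals. Choose a half-turn $t$ reversing an edge $\{x,tx\}$ of the cube, and a half-turn $s$ about a face axis, such that $st$ has order $4$. Vertex stabilizers have order $3$, so the dihedral group $D=\gen{s,t}$ of order $8$ is regular on the vertices. The $D$-translates of $\{x,tx\}$ and $\{x,sx\}$ form an $8$-cycle made of four edges and four face diagonals of the cube. Since $S_4$ is transitive on the twelve edges and on the twelve face diagonals, the three translates of this cycle form an HCS$(8)$.
\end{ex}

\section{The necessary conditions}\label{nec}

Up to isomorphism there is one HCS$(4)$, and there is one HCS$(6)$, with cycles $(0,1,2,3,4,5)$ and $(0,2,5,3,1,4)$. Both have the dihedral group of order $8$ as full automorphism group, and this group satisfies (c). From now on $\HH$ is an HCS$(2n)$ with $n\ge4$, and $G=\Aut(\HH)$ has even order. Recall that $\HH$ has $n-1$ cycles.

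Suppose that an involution $t$ reverses an edge outside $I$. Then it acts on the cycle through that edge as a reflection with no fixed vertex, reversing exactly two edges. We say that $t$ \emph{reflects} the cycle. Consequently, an involution $t$ without fixed vertices reflects exactly
\begin{equation}\label{refl}
(n-a_t)/2
\end{equation}
cycles, where $a_t$ is the number of pairs that it reverses.

An involution with fixed vertices must therefore reverse every pair but one. There is at most one such involution, since the product of two would fix $2n-4>2$ vertices. If it exists it is central, and $G$ preserves its pair of fixed vertices.

\begin{lem}\label{pair}
If $G$ preserves a pair, then $G$ satisfies {\rm(a)} or {\rm(b)}.
\end{lem}

\begin{proof}
Let $\{\infty,\infty'\}$ be a preserved pair. If some involution $z$ has fixed vertices, we choose its fixed pair. The stabilizer $B$ of $\infty$ has index at most $2$ and contains no involution other than $z$. We may assume that the set $T$ of involutions outside $B$ is not empty. Two reflections of a cycle that both exchange $\infty$ and $\infty'$ coincide. So \eqref{refl} gives
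\[
\sum_{t\in T}(n-a_t)\le2(n-1).
\]

If $z$ exists, then $a_t=1$ for all $t\in T$, since otherwise $tz$ would be a second involution with fixed vertices. Thus $|T|\le2$, and $Tz=T$ gives $|T|=2$.

If $z$ does not exist, then by \eqref{fix} each pair other than $\{\infty,\infty'\}$ is reversed by at most one element of $T$. Thus $\sum_T(a_t-1)\le n-1$, and so $|T|\le3$. The number of involutions of $G$ is odd, so it is $1$ or $3$.
\end{proof}

In the next two lemmas we assume that $G$ preserves no pair. In particular, no involution fixes a vertex. Let $P$ be a Sylow $2$-subgroup, and let $O$ be the largest normal subgroup of odd order.

\begin{lem}\label{sylow}
The following hold.
\begin{itemize}
\item[\rm(i)] $P$ is cyclic or dihedral, and every Sylow subgroup of $O$ is cyclic.
\item[\rm(ii)] If $|P|\ge4$ and a prime $p$ divides $|O|$, then the Sylow $p$-subgroups of $G$ are semiregular and cyclic.
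\item[\rm(iii)] The Fitting subgroup $F$ of $O$ is cyclic and contains $[O,G]$. Every subgroup of $G'$ of order prime to $|O|$ centralizes $O$.
\end{itemize}
\end{lem}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup. If $S$ is semiregular and $|S|>2$, then $p\mid n$, so $S$ preserves one of the $n-1$ cycles and is cyclic or dihedral. This applies to $P$. If $S$ is not semiregular, then $p$ is odd. The pair fixed by some non-trivial element of $S$ is then preserved, and hence fixed pointwise, by $Z(S)$. By \eqref{fix} it is the whole fixed set of $Z(S)$, so $S$ also fixes it pointwise.

Suppose that $|P|\ge4$, that $p$ divides $|O|$, and that $S$ fixes a pair pointwise. The normalizer of $S\cap O$ preserves this pair, and by the Frattini argument it contains a Sylow $2$-subgroup of $G$. Some involution then fixes a vertex, a contradiction. This proves (ii), and also (i) when $|P|\ge4$.

Let $|P|=2$, so that $|G:O|=2$. If $O$ is semiregular, then (i) follows. Otherwise, let $O_x\ne1$ be a vertex stabilizer. We have $O_x\ne O$, because $G$ preserves no pair. As $O$ has odd order, the orbit of $x$ does not contain the other vertex of its pair. By \eqref{fix}, $O$ is a Frobenius group with complement $O_x$. Its kernel $K$ is nilpotent, so the Sylow subgroups of $K$ are normal Sylow subgroups of $G$. They cannot fix a pair, and are therefore cyclic. Thus $K$ is cyclic. The complement $O_x$ embeds in $\Aut(K)$, so it is an abelian Frobenius complement, and hence cyclic. This proves (i).

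By (i), $O$ is solvable, $F$ is cyclic and $C_O(F)=F$. Since $\Aut(F)$ is abelian, $G'$ centralizes $F$, and so $[O,G]\le O\cap G'\le F$. Thus $G'$ centralizes both $F$ and $O/F$, and (iii) follows by coprime action.
\end{proof}

A non-negative weight function $w$ on the involutions of $G$ is \emph{admissible} if every set $s\gen{st}$, where $s,t$ are involutions, possibly equal, has total weight at most $1$.

\begin{lem}\label{weights}
If $w$ is admissible, then
\begin{equation}\label{w1}
\sum_t w(t)(n-a_t)\le2(n-1).
\end{equation}
If moreover $G$ is semiregular, then
\begin{equation}\label{w2}
\sum_tw(t)-\max_tw(t)<2 .
\end{equation}
\end{lem}

\begin{proof}
The involutions reflecting a given cycle, if there are any, are the reflections of its stabilizer, and so form a set $s\gen{st}$. Summing their weights over all cycles and using \eqref{refl} gives \eqref{w1}. If $G$ is semiregular, then each pair is reversed by at most one involution, so $\sum_t w(t)a_t\le n\max w$. This gives \eqref{w2}.
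\end{proof}

\begin{thm}\label{thD}
If $G$ preserves no pair, then $G$ satisfies {\rm(a)} or {\rm(c)}, or else $G\cong S_4$ and $n=4$.
\end{thm}

\begin{proof}
If $P$ is cyclic, then $G=OP$. If $P$ is dihedral, the theorem of Gorenstein and Walter \cite{GW} states that $G/O$ is isomorphic to $P$, to $A_7$, or to a group between $\mathrm{PSL}(2,q)$ and $\mathrm{P\Gamma L}(2,q)$ with $q$ odd. The value $q=3$ gives $A_4$ and $S_4$. We go through the possibilities.

\medskip\noindent\emph{Case 1: $G=OP$.}
All Sylow subgroups are cyclic or dihedral. Since $[O,P]\le F$, the subgroup $FP$ is normal and contains all involutions. If $P$ is cyclic with involution $t$, then $J=[F,t]\gen t$ is dihedral or of order $2$, as required.

Let $P=\gen{t_1,t_2}$ be dihedral of order $2h$, and put $\rho=t_1t_2$. By Lemma \ref{sylow}(ii), $G$ is semiregular. Each $t_i$ centralizes or inverts each Sylow subgroup of $F$. Hence
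\[
F=C_F(P)\times R_1\times R_2\times R_3,\qquad J=R_1R_2R_3P,
\]
where $R_1$ is centralized by $t_1$ and inverted by $t_2$, $R_2$ is centralized by $t_2$ and inverted by $t_1$, and $R_3$ is inverted by both. The orders $c_i=|R_i|$ are odd and pairwise coprime.

Suppose first that $h\ge4$. The involutions are the central element $z=\rho^{h/2}$ of $J$ and the elements of
\[
\CC_1=t_1R_2R_3\gen{\rho^2},\qquad \CC_2=t_2R_1R_3\gen{\rho^2}.
\]
If $c_1=1$, then $\gen{\CC_1}$ is dihedral of index $2$ in $J$, and (c) holds. The case $c_2=1$ is symmetric. Otherwise, put $w(z)=1/2$, and $w=1/|\CC_i|$ on $\CC_i$. For $s,t\in\CC_i$, the set $s\gen{st}$ lies in $\CC_i$. For $s\in\CC_1$ and $t\in\CC_2$, the order of $st$ divides $hc_3$, and half of $s\gen{st}$ lies in each $\CC_i$. This set therefore has weight at most $1/c_2+1/c_1<1$. A set containing $z$ has at most two elements. So $w$ is admissible, while $\sum w-\max w=2$. This contradicts \eqref{w2}.

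Now let $h=2$, and put $t_3=\rho$. For $\{i,j,k\}=\{1,2,3\}$, the involution $t_i$ centralizes $R_i$ and inverts $R_jR_k$. The involutions of $J$ form the three sets $\CC_i=t_iR_jR_k$. If at most one $c_i$ exceeds $1$, then $J$ is dihedral. Otherwise we may assume that $c_1\le c_2\le c_3$, with $c_2\ge3$ and $c_3\ge5$. Spread total weights
\[
w_1=1,\qquad w_2=2/3,\qquad w_3=4/5
\]
uniformly over $\CC_1,\CC_2,\CC_3$. For $s,t\in\CC_i$, the set $s\gen{st}$ lies in $\CC_i$. For $s\in\CC_i$ and $t\in\CC_j$, the order of $st$ divides $2c_k$, so $s\gen{st}$ has weight at most $w_i/c_j+w_j/c_i\le1$. Thus $w$ is admissible. But $\sum w=37/15$ and $\max w\le4/15$, contradicting \eqref{w2}.

\medskip\noindent\emph{Case 2: $G/O\cong A_4$ or $S_4$.}
A Sylow $2$-subgroup $E$ of the preimage of the normal four-group lies in $G'$, and so centralizes $O$. Thus $E$ is a normal four-group in $G$. If $G/O\cong A_4$, then $J=E$. In that case the Sylow subgroups for primes dividing $|O|$ are cyclic, and any other Sylow subgroup of odd order has order $3$. So (c) holds.

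Let $G/O\cong S_4$. The involutions outside $E$ map to transpositions, and each transposition has the same number $c$ of them as preimages. Give these $6c$ involutions weight $1/(3c)$, and give the three involutions of $E$ weight $1/6$. If $s,t\notin E$, then $s\gen{st}$ maps to at most three transpositions. If $s$ or $t$ lies in $E$, then $s\gen{st}$ contains at most two involutions in $E$ and at most two outside it. So $w$ is admissible, with $\sum w=5/2$ and $\max w\le1/3$. By \eqref{w2}, $G$ is not semiregular.

By Lemma \ref{sylow}(ii), it follows that $3\nmid|O|$ and that an element of order $3$ fixes a pair pointwise. This element lies in $G'$, so it centralizes $O$. Then $O$ preserves the pair and, having odd order, fixes it pointwise. But $O$ is semiregular, so $O=1$ and $G\cong S_4$.

At most four pairs are fixed pointwise by a non-trivial element, one for each subgroup of order $3$. Each of them is reversed by at most three involutions, and each other pair by at most one. Now \eqref{w1} gives
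\[
\frac{5n}2-4-\frac{n-4}3\le2(n-1),
\]
that is, $n\le4$.

\medskip\noindent\emph{Case 3: $G/O$ has a normal subgroup $L$ isomorphic to $A_7$ or to $\mathrm{PSL}(2,q)$ with $q\ge5$ odd.}
Let $K$ be the preimage of $L$. Its Sylow $2$-subgroups lie in $G'$, and so centralize $O$. Hence the involutions of $K$ correspond bijectively to those of $L$, and they are all conjugate. Let $j$ be their number, and let $\mu$ be the largest order of an element of $L$.

The elements of $K$ in a set $s\gen{st}$, if there are any, form a coset of a cyclic group and map injectively to $L$. So there are at most $\mu$ of them, and the function equal to $1/\mu$ on the involutions of $K$ and to $0$ elsewhere is admissible.

The group $K$ contains a four-group. A pair is reversed by at most one of its three involutions, since no involution fixes a vertex. By conjugacy, $a_t\le n/3$ for every involution $t\in K$. Thus \eqref{w1} gives $j<3\mu$.

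However, $A_7$ has $j=105$ and $\mu=7$. For $\mathrm{PSL}(2,q)$ we have $\mu\le q$, and $j$ equals $q(q+1)/2$ or $q(q-1)/2$ according as $q\equiv1$ or $3\pmod4$. In every case $j\ge3\mu$, a contradiction.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{main}]
Groups of odd order satisfy (a). Hence, by Lemma \ref{pair} and Theorem \ref{thD}, the full automorphism group of every HCS of even order is in the list. For an HCS of odd order, the group has at most one involution or is $\mathrm{AGL}(1,p)$ with $p$ an odd prime, by \cite[Theorem 3.2]{BLT}. The latter satisfies (c), since its Sylow subgroups are cyclic and its involutions generate a dihedral group of order $2p$.

Conversely, Theorems \ref{thA}, \ref{thB} and \ref{thC} realize each group in (a)--(c) for infinitely many even orders. The full automorphism group of the system in Example \ref{cube} is in the list and contains $S_4$. A group in (a) or (b) has at most three involutions. In a group satisfying (c), the subgroup $J$ has a dihedral subgroup of index at most $2$, so it cannot contain $S_4$. Therefore the group of Example \ref{cube} is exactly $S_4$. The same observation, together with Lemma \ref{pair} and Theorem \ref{thD}, shows that $S_4$ occurs for no other order.
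\end{proof}

\begin{rem}
Because they rely on Theorem \ref{KOthm}, our systems have very large order compared with $|G|$. We do not determine, for a given group in (a)--(c), all the even orders for which it occurs. The actions found in Section \ref{nec} restrict these orders modulo $|G|$, and it would be interesting to know the least order in each admissible class.
\end{rem}

\end{document}
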